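\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Neural Network Risk Bound\\ for Interaction Models with Diverging Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bhattacharya, Fan and Mukherjee bounded the prediction error of least squares over structured ReLU networks in the two-way interaction model, with explicit dependence on a diverging number of covariates. The difficulty is that the approximation errors of the many components can reinforce one another. We give a short proof of their main theorem. We replace each component error by its mixed difference at a random anchor point, and an exchange of two coordinates shows that these differences are exactly orthogonal. The statistical error is handled by one rounding and an elementary exponential bound, without entropy integrals or peeling. The resulting inequality is nonasymptotic, holds in expectation, needs no identifiability or growth condition, and lowers the logarithmic factor in the rate from $\log^{4.5}n$ to $\log^3 n$.
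\end{abstract}

\section{Introduction}

Regression problems with many covariates and a nonlinear response lead to the nonparametric model
\begin{equation}\label{eq:regression}
Y_i=f_0(X_i)+\eps_i,\qquad X_i\in[0,1]^d,\qquad i=1,\dots,n.
\end{equation}
Smoothness of $f_0$ alone gives poor rates when $d$ is large. A classical remedy is the interaction model of \citet{stone}, in which $f_0$ is a sum of functions of a few coordinates each. For fixed $d$, deep neural networks (DNNs) are known to exploit such structure \citep{schmidt,kohler}.

\citet{bfm}, henceforth BFM, let $d$ diverge with $n$. Their main theorem concerns the two-way model
\begin{equation}\label{eq:model}
f_0(x)=\sum_{j=1}^d f_j(x_j)+\sum_{j<k}f_{jk}(x_j,x_k)=\sum_{1\le |J|\le2}f_J(x_J),
\end{equation}
where $J$ runs over subsets of $[d]=\{1,\dots,d\}$. It bounds the squared prediction error of a DNN estimator by a quantity that is linear in the number of components. If the components are approximated separately, the triangle inequality gives only a quadratic dependence. The covariances between the component errors must therefore be controlled.

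BFM do this by subtracting approximate marginal integrals from each bivariate network. A marginal integral of a ReLU network is in general neither a ReLU network nor a smooth function. Their proof therefore goes inside the construction of \citet{lu}, separates its five sources of error, approximates the marginals of its Taylor part, and estimates the remaining covariances over triples and quadruples of indices. For the statistical error, they combine VC preservation rules, a covering number bound, an entropy integral, a local maximal inequality and peeling. We know of no other proof of the theorem. Our comparisons and theorem numbers refer to the February 2023 arXiv version of BFM.

In this paper we use sections in place of marginal integrals. Freezing one input of a network gives a network of the same size, and freezing one argument of a smooth function gives a smooth function. So nothing needs to be known about how the approximating networks were built. If the frozen values are chosen at random, the covariances vanish by symmetry.

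Several ingredients are due to others. From BFM we keep the observation that, at a given width, a univariate correction can be approximated with the square of the bivariate accuracy. Mixed differences at an anchor form the anchored decomposition of \citet{sobol}; see \citet{kuo}. Their second moments under a random anchor are familiar in sensitivity analysis \citep{liuowen,wang,owen,rahman}, and the orthogonality we use is a form of that in the decomposition of \citet{hoeffding}. Our statistical argument uses the standard discretization and ghost sample \citep{gyorfi} in the offset form of \citet{liang}. What is new is the use of a random anchor to debias network approximations.

\medskip
\noindent{\bf Contribution:} We prove the main theorem of BFM (their Theorem 2.9), including its bounds on the approximation error and on the complexity.
\begin{itemize}
\item The debiasing is reduced to a sign change under the exchange of two coordinates (Lemma \ref{lem:anchor}).
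\item The empirical process argument is reduced to two uses of a bound for a finite maximum (Lemma \ref{lem:max}). It treats the estimator exactly as defined, with minimization over unbounded networks followed by truncation.
\item The conclusion is stronger and the hypotheses are fewer (Theorem \ref{thm:main}). The same lemmas cover interactions of any fixed order (Proposition \ref{prop:Kway}).
\end{itemize}
Two general results on ReLU networks are quoted: approximation of a single H\"older function in fixed dimension, and a count of sign patterns. The proof of BFM also rests on results of these two kinds, and neither result concerns the accumulation of errors across components. Everything else is proved here. We do not revisit the lower bounds or the sparse model of BFM.

Section \ref{sec:analysis} gives the setting and the results, with the approximation error in Subsection \ref{sec:approx} and the statistical error and main theorem in Subsection \ref{sec:stat}. Section \ref{sec:conclusion} concludes. The approximation bound is proved in Section \ref{sec:proof}, and the statistical bound and the extension to higher orders in the Appendix.

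\section{Analysis of DNN in diverging dimension}\label{sec:analysis}

The sample $\mathbf S_n=\{(X_i,Y_i)\}_{i\le n}$ consists of independent copies of a pair $(X,Y)$ that follows \eqref{eq:regression} and \eqref{eq:model}, with $n,d\ge2$. We write $\|\cdot\|_{P_X}$ for the norm of $L_2(P_X)$ and $\|\cdot\|_2$ for the $L_2$ norm under Lebesgue measure on $[0,1]^d$.

For $\beta=s+r$ with $s\in\{0,1,\dots\}$ and $r\in(0,1]$, let $\cH^\beta_l(L)$ be the usual H\"older ball on $[0,1]^l$. Its members have partial derivatives of order at most $s$ bounded by $L$, and those of order $s$ are $r$-H\"older with constant $L$.

\begin{assumption}[Design and noise]\label{as:design}
$X$ has a density on $[0,1]^d$ bounded by $p_{\max}$. The error $\eps$ is independent of $X$, and $\E e^{t\eps}\le e^{\sigma^2t^2/2}$ for all $t\in\R$.
\end{assumption}

\begin{assumption}[Boundedness and smoothness]\label{as:smooth}
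$\|f_0\|_\infty\le B$, every $f_j$ lies in $\cH_1^{\beta_1}(L)$, and every $f_{jk}$ lies in $\cH_2^{\beta_2}(L)$, where $B,\beta_1,\beta_2>0$.
\end{assumption}

\begin{remark}
BFM also require the components to have zero marginal integrals, and they restrict the growth of $d$. We need neither condition. Their hypotheses imply ours even if their H\"older condition is read as constraining only the derivatives of top order. Indeed, with zero marginals, integrating out the other coordinates of $f_0$ gives $|f_j|\le B$ and $|f_j+f_k+f_{jk}|\le B$. The Taylor polynomial of a component at any point is then $O(B+L)$ on the cube. By equivalence of norms on polynomials of bounded degree, so are its derivatives. Thus Assumption \ref{as:smooth} holds with a larger $L$.
\end{remark}

Let $\cN_l(N)$ be the class of fully connected ReLU networks with $l$ inputs, $c_2$ hidden layers of width $\lceil c_1N\log N\rceil$, an affine output and unrestricted weights. Here $c_1,c_2$ are any constants above a threshold that depends only on $\beta_1,\beta_2$. For integers $N_1,N_2\ge2$, the structured class of BFM is
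\begin{equation}\label{eq:class}
\cF_{NN}=\Big\{x\mapsto\sum_{1\le|J|\le2}\phi_J(x_J):\ \phi_J\in\cN_{|J|}(N_{|J|})\Big\}.
\end{equation}
Given a class $\cF$ and a number $\tau\ge0$, let $\hat\phi\in\cF$ be a measurable least squares fit up to tolerance $\tau$, and let $\hat f$ be its truncation:
\begin{equation}\label{eq:erm}
\frac1n\sum_{i=1}^n(Y_i-\hat\phi(X_i))^2\le\inf_{\phi\in\cF}\frac1n\sum_{i=1}^n(Y_i-\phi(X_i))^2+\tau,
\qquad \hat f=(-B)\vee(\hat\phi\wedge B).
\end{equation}
The estimator of BFM is the case $\cF=\cF_{NN}$, $\tau=0$. A positive $\tau$ allows for an infimum that is not attained. The letter $C$ denotes constants that depend only on $\beta_1,\beta_2,L,B,\sigma,p_{\max},c_1,c_2$.

\subsection{Approximation error}\label{sec:approx}

The first quoted result extends Theorem 1.1 of \citet{lu} to all $\beta>0$. We state it with the depth parameter set to one.

\begin{lemma}[\citealp{jiao}, Corollary 3.1]\label{lem:single}
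For each $l\ge1$ and $\beta>0$ there is a constant $A=A(l,\beta)$ with the following property. For every $f\in\cH_l^\beta(L)$ and every integer $N\ge2$, some ReLU network $\phi$ with at most $A$ hidden layers and width at most $AN\log N$ satisfies
\[
\sup_{x\in[0,1]^l}|f(x)-\phi(x)|\le ALN^{-2\beta/l}.
\]
\end{lemma}

The next theorem shows that the squared errors of the components add, up to a constant factor.

\begin{theorem}\label{thm:approx}
Under Assumptions \ref{as:design} and \ref{as:smooth}, for all $d,N_1,N_2\ge2$,
\begin{equation}\label{eq:rho}
\rho_n^2:=\inf_{\phi\in\cF_{NN}}\|\phi-f_0\|_{P_X}^2\le C\Big(dN_1^{-4\beta_1}+\binom d2N_2^{-2\beta_2}\Big).
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:proof}. The idea is to fix a point $z$ and modify the network for $f_{jk}$ so that its error $e$ becomes
\[
e(x_j,x_k)-e(x_j,z_k)-e(z_j,x_k)+e(z_j,z_k),
\]
up to a much smaller remainder. This expression changes sign when $x_j$ and $z_j$ are exchanged. On average over $z$, it is therefore orthogonal to every term that does not involve coordinate $j$.

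\subsection{Statistical error and main theorem}\label{sec:stat}

We say that a class $\cF$ has \emph{complexity at most} $V\ge1$ if, for all $m\ge1$ and all $(x_1,t_1),\dots,(x_m,t_m)\in[0,1]^d\times\R$,
\begin{equation}\label{eq:complexity}
\#\Big\{\big(\mathbf 1\{\phi(x_i)>t_i\}\big)_{i\le m}:\phi\in\cF\Big\}\le(m+1)^V.
\end{equation}
By Sauer's lemma, any upper bound on the VC dimension of the subgraphs is such a $V$. For networks, the second quoted result gives the count directly.

\begin{lemma}[\citealp{bartlett}, Theorem 6 of the arXiv version]\label{lem:patterns}
Fix a feedforward ReLU architecture with $W$ weights and biases and $D$ layers, the last being one affine unit. Edges may skip layers. For any $m\ge DW$ inputs $x_1,\dots,x_m$, the vector $(\mathbf 1\{\phi(x_i)>0\})_{i\le m}$ takes at most $(4eDm)^{DW}$ values as the parameters vary.
\end{lemma}

For $m<DW$ the same bound is trivial, since there are at most $2^m$ values. The thresholds in \eqref{eq:complexity} are handled by feeding one more input to the output unit. Since $4eDm\le(m+1)^{1+\log_2(4eD)}$, a fixed architecture of bounded depth has complexity $O(W)$. Placing the component networks side by side shows that $\cF_{NN}$ is such an architecture, so it has complexity at most $CW_n$, where
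\begin{equation}\label{eq:W}
W_n=dN_1^2\log^2N_1+\binom d2N_2^2\log^2N_2 .
\end{equation}

The following oracle inequality does not require the class to be bounded. To make suprema measurable, we assume that $\cF$ has a countable subclass that is dense for pointwise convergence. For networks, rational weights provide one.

\begin{proposition}\label{prop:oracle}
Suppose that $\|f_0\|_\infty\le B$, that $\eps$ is as in Assumption \ref{as:design}, and that $\cF$ has complexity at most $V$. Then the estimator \eqref{eq:erm} satisfies
\[
\E\|\hat f-f_0\|_{P_X}^2\le4\inf_{\phi\in\cF}\|\phi-f_0\|_{P_X}^2+150\,(2B\vee\sigma)^2\,\frac{V\log n}{n}+4\tau .
\]
\end{proposition}

The proof is in Appendix \ref{app:oracle}. We can now combine the two errors.

\begin{theorem}[Main theorem]\label{thm:main}
Under Assumptions \ref{as:design} and \ref{as:smooth}, for all $n,d,N_1,N_2\ge2$, the estimator \eqref{eq:erm} over $\cF_{NN}$ satisfies
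\begin{equation}\label{eq:main}
\E\|\hat f-f_0\|_{P_X}^2\le4\rho_n^2+C\,\frac{W_n\log n}{n}+4\tau,
\end{equation}
where $\rho_n^2$ obeys \eqref{eq:rho}. In particular, for $\tau=0$,
\begin{equation}\label{eq:bfm}
\E\big[(\hat f(X)-f_0(X))^2\mid\mathbf S_n\big]=O_p\Big(\rho_n^2+\frac{V_n}{n}\log^{3/2}n\Big),
\end{equation}
where
\[
V_n=dN_1^2\log^2N_1\,\log(dN_1)+\binom d2N_2^2\log^2N_2\,\log(dN_2).
\]
\end{theorem}

\begin{proof}
Proposition \ref{prop:oracle} with $V=CW_n$ gives \eqref{eq:main}, and Theorem \ref{thm:approx} bounds $\rho_n^2$. The left side of \eqref{eq:bfm} equals $\|\hat f-f_0\|_{P_X}^2$ and $W_n\le V_n$, so Markov's inequality gives \eqref{eq:bfm}.
\end{proof}

Together, \eqref{eq:bfm} and \eqref{eq:rho} are Theorem 2.9 of BFM. Substituting widths that balance the two errors in \eqref{eq:main} gives their Corollary 2.10, with $\log^3n$ in place of $\log^{4.5}n$.

\begin{corollary}
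For $N_1=\lceil n^{1/(4\beta_1+2)}\rceil$, $N_2=\lceil n^{1/(2\beta_2+2)}\rceil$ and $\tau\le1/n$,
\[
\E\|\hat f-f_0\|_{P_X}^2\le C\Big(dn^{-\frac{2\beta_1}{2\beta_1+1}}+\binom d2n^{-\frac{\beta_2}{\beta_2+1}}\Big)\log^3n .
\]
\end{corollary}

\begin{remark}[Unstructured sparse networks]
BFM also describe their class by its depth and its number of nonzero weights. The bound \eqref{eq:bfm} holds under that reading too. Let $\cF\supseteq\cF_{NN}$ consist of networks of bounded depth with at most $W=CW_n\ge d$ nonzero weights. Enlarging the class preserves \eqref{eq:rho}. After deleting hidden units with no nonzero outgoing weight, each network has at most $W$ hidden units. Choosing the endpoints of its edges then places it in one of $e^{O(W\log W)}$ fixed architectures with $O(W)$ parameters. Adding up the counts \eqref{eq:complexity} shows that $\cF$ has complexity $O(W\log W)=O(V_n)$, and Proposition \ref{prop:oracle} applies.
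\end{remark}

BFM outline an extension to higher orders in their Remark 2.11. With anchors it is a short induction, given in Appendix \ref{app:Kway}. It is not needed for Theorem \ref{thm:main}.

\begin{proposition}[Extension to the $K$-way model]\label{prop:Kway}
Fix $K$ and let $d\ge K$. Let the sums over $J$ in \eqref{eq:model} and \eqref{eq:class} run over $1\le|J|\le K$, with $f_J\in\cH^{\beta_{|J|}}_{|J|}(L)$, $\|f_0\|_\infty\le B$ and $N_1,\dots,N_K\ge2$. Under Assumption \ref{as:design}, the bound \eqref{eq:main} holds with
\[
\rho_n^2\le C\sum_{l=1}^K\binom dlN_l^{-4\beta_l/l},\qquad W_n=\sum_{l=1}^K\binom dlN_l^2\log^2N_l .
\]
The constants $c_1,c_2,C$ now depend also on $K$ and $\beta_3,\dots,\beta_K$.
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

The linear dependence on the number of components does not rely on a particular network construction. It follows from the approximation rate for a single function, together with two closure properties: inputs can be frozen, and a bounded number of networks can be combined linearly at a constant factor in size. The statistical bound uses only the count \eqref{eq:complexity}. The proof therefore applies to any family of approximants with these properties.

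\section{Proof of Theorem \ref{thm:approx}}\label{sec:proof}

For a nonempty $J\subseteq[d]$, a function $h$ of $x_J$ and an anchor $z\in[0,1]^d$, define the mixed difference
\[
\Delta^z_Jh(x)=\sum_{I\subseteq J}(-1)^{|J\setminus I|}\,h(x_I,z_{J\setminus I}).
\]
For one and two coordinates this reads
\begin{align*}
\Delta^z_jh(x)&=h(x_j)-h(z_j),\\
\Delta^z_{jk}h(x)&=h(x_j,x_k)-h(x_j,z_k)-h(z_j,x_k)+h(z_j,z_k).
\end{align*}

\begin{lemma}\label{lem:anchor}
Let $e_J$ be continuous functions of $x_J\in[0,1]^J$, indexed by distinct nonempty sets $J\subseteq[d]$. There is an anchor $z\in[0,1]^d$ such that
\[
\Big\|\sum_J\Delta^z_Je_J\Big\|_2^2\le\sum_J4^{|J|}\|e_J\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
Let $J\ne J'$, say with $j\in J\setminus J'$. Exchanging $x_j$ and $z_j$ preserves Lebesgue measure on $[0,1]^{2d}$, changes the sign of $\Delta_J^ze_J(x)$, and leaves $\Delta^z_{J'}e_{J'}(x)$ unchanged. The product of these two functions thus has integral zero over $(x,z)$. Hence
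\[
\int\Big\|\sum_J\Delta^z_Je_J\Big\|_2^2\,dz=\sum_J\int\|\Delta^z_Je_J\|_2^2\,dz\le\sum_J4^{|J|}\|e_J\|_\infty^2,
\]
and some $z$ does at least as well as the average.
\end{proof}

Put $\eta_1=dN_1^{-4\beta_1}$ and $\eta_2=\binom d2N_2^{-2\beta_2}$. If $\eta_2>1$, the zero network gives $\rho_n^2\le B^2\le B^2\eta_2$. So assume $\eta_2\le1$. Let $A\ge2$ be an upper bound for the constants $A(1,\beta_1)$, $A(2,\beta_2)$ and $A(1,\beta_2)$ of Lemma \ref{lem:single}.

\medskip
\noindent{\bf Step 1: (Choosing the anchor)} Lemma \ref{lem:single}, with $N=N_1$ and $N=N_2$ respectively, gives networks $\phi_j$ and $\phi_{jk}$ whose errors $e_J=f_J-\phi_J$ satisfy $\|e_j\|_\infty\le ALN_1^{-2\beta_1}$ and $\|e_{jk}\|_\infty\le ALN_2^{-\beta_2}$. By Lemma \ref{lem:anchor}, we can fix $z$ with
\begin{equation}\label{eq:anchored}
\Big\|\sum_J\Delta^z_Je_J\Big\|_2^2\le16A^2L^2(\eta_1+\eta_2).
\end{equation}

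\noindent{\bf Step 2: (Restoring the sections)} By the definition of the mixed differences,
\begin{align*}
f_j&=\Delta^z_jf_j+f_j(z_j),\\
f_{jk}&=\Delta^z_{jk}f_{jk}+f_{jk}(x_j,z_k)+f_{jk}(z_j,x_k)-f_{jk}(z_j,z_k).
\end{align*}
The sections $f_{jk}(\cdot,z_k)$ and $f_{jk}(z_j,\cdot)$ belong to $\cH_1^{\beta_2}(L)$. Lemma \ref{lem:single} with $l=1$ and $N=N_2$ gives networks $\xi_{jk}$ and $\zeta_{jk}$ that approximate them uniformly within $ALN_2^{-2\beta_2}$. Set
\begin{align*}
\psi_j&=\Delta^z_j\phi_j+f_j(z_j),\\
\psi_{jk}&=\Delta^z_{jk}\phi_{jk}+\xi_{jk}(x_j)+\zeta_{jk}(x_k)-f_{jk}(z_j,z_k).
\end{align*}
The function $\psi_j$ is $\phi_j$ plus a constant. Freezing an input of a network changes only its first layer, so $\psi_{jk}$ is a constant plus a signed sum of five networks of width at most $AN_2\log N_2$. Their depths can be made equal to $c_2$ by the identity $t=t_+-(-t)_+$. Hence $\psi=\sum_J\psi_J$ lies in $\cF_{NN}$ whenever $c_1\ge5A$ and $c_2\ge A$.

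\medskip
\noindent{\bf Step 3: (Adding the errors)} Subtracting the two displays of Step 2 and summing over $J$ gives
\[
f_0-\psi=\sum_J\Delta^z_Je_J+R,\qquad \|R\|_\infty\le2\binom d2ALN_2^{-2\beta_2}=2AL\eta_2 .
\]
By the density bound, \eqref{eq:anchored} and $\eta_2^2\le\eta_2$,
\[
\rho_n^2\le p_{\max}\|f_0-\psi\|_2^2\le2p_{\max}A^2L^2\big(16(\eta_1+\eta_2)+4\eta_2^2\big)\le40\,p_{\max}A^2L^2(\eta_1+\eta_2).
\]
This is \eqref{eq:rho}. \qed

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop:oracle}}\label{app:oracle}

We use the finite class bound of \citet{liang}, and include its proof.

\begin{lemma}\label{lem:max}
Let $w_1,\dots,w_n$ be independent with $\E e^{tw_i}\le e^{t^2/2}$ for all $t\in\R$. For every finite nonempty $U\subset\R^n$ and every $c>0$,
\[
\E\max_{u\in U}\sum_{i=1}^n(cw_iu_i-u_i^2)\le\frac{c^2}{2}\log|U| .
\]
\end{lemma}

\begin{proof}
Write $Z_u$ for the sum and put $t=2/c^2$. Then $\E e^{tZ_u}\le\exp\{(t^2c^2/2-t)\sum_iu_i^2\}=1$. By Jensen's inequality, $\exp(t\,\E\max_uZ_u)\le\sum_u\E e^{tZ_u}\le|U|$.
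\end{proof}

Divide $Y$, $f_0$, $B$ and the members of $\cF$ by $2B\vee\sigma$, and $\tau$ by its square. This preserves \eqref{eq:erm} and \eqref{eq:complexity}, so we may assume $2B\vee\sigma=1$. Then $\E\eps=0$ and $\E|\eps|\le1$, and the tail bound $\mathbb P(|\eps|>t)\le2e^{-t^2/2}$ gives $\E\eps^4\le16$. Put
\[
\cG=\{\phi-f_0:\phi\in\cF\},\qquad \hat g=\hat\phi-f_0,\qquad \ell(u)=u^2\wedge1,\qquad H=5V\log n .
\]
Since $|f_0|\le B\le1/2$, truncation gives $(\hat f-f_0)^2\le\ell(\hat g)$ pointwise.

\medskip
\noindent{\bf Step 1: (Rounding)} The $2n^2+1$ grid points $k/n$, $|k|\le n^2$, cut $\R$ into intervals. Assign each grid point to the interval on its left. Let $q(u)$ be the endpoint nearest to zero of the interval containing $u$.

For fixed $X_1,\dots,X_n$ and $g=\phi-f_0$, the vector $(q(g(X_i)))_{i\le n}$ is determined by the comparisons $\phi(X_i)>f_0(X_i)+k/n$. By \eqref{eq:complexity} and $n\ge2$,
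\begin{equation}\label{eq:count}
\#\big\{(q(g(X_i)))_{i\le n}:g\in\cG\big\}\le(2n^3+n+1)^V\le e^H .
\end{equation}
Moreover, for all real $u$ and $y$,
\begin{equation}\label{eq:round}
0\le\ell(u)-\ell(q(u))\le\frac2n,\qquad
4yu-u^2\le4yq(u)-q(u)^2+\frac{4|y|}{n}+\frac{y^4}{n^2}.
\end{equation}
For $|u|\le n$, both claims follow from $|q(u)|\le|u|$ and $|u-q(u)|\le1/n$, as $\ell$ is $2$-Lipschitz. For $|u|=n+t$ with $t>0$, we have $q(u)=n\operatorname{sgn}u$ and $\ell(u)=\ell(q(u))=1$. Since $2|y|-n\le y^2/n$, we also have
\[
4y(u-q(u))-(u^2-q(u)^2)\le2t(2|y|-n)-t^2\le\frac{2ty^2}{n}-t^2\le\frac{y^4}{n^2}.
\]

\noindent{\bf Step 2: (Error on the sample)} Fix $g_*\in\cG$ with $\|g_*\|_{P_X}<\infty$. By \eqref{eq:erm},
$\sum_i(\eps_i-\hat g(X_i))^2\le\sum_i(\eps_i-g_*(X_i))^2+n\tau$. Expanding, doubling and rearranging gives
\[
\sum_i\hat g(X_i)^2\le\sup_{g\in\cG}\sum_i\big(4\eps_ig(X_i)-g(X_i)^2\big)+2\sum_i\big(g_*(X_i)^2-2\eps_ig_*(X_i)\big)+2n\tau .
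\]
By \eqref{eq:round}, replacing $g(X_i)$ by $q(g(X_i))$ in the supremum costs at most $4\E|\eps|+\E\eps^4/n\le12$ in expectation. Conditionally on the design, Lemma \ref{lem:max} with $c=4$ and \eqref{eq:count} bound the expectation of the rounded supremum by $8H$. Since $\E[\eps_ig_*(X_i)]=0$,
\begin{equation}\label{eq:insample}
\E\sum_i\hat g(X_i)^2\le8H+12+2n\|g_*\|_{P_X}^2+2n\tau .
\end{equation}

\noindent{\bf Step 3: (Error at new points)} Let $X_1',\dots,X_n'$ be a copy of the design, independent of the sample. For $g\in\cG$ write $a_i=\ell(g(X_i))$ and $a_i'=\ell(g(X_i'))$. Then
\begin{equation}\label{eq:ghost}
n\,\E\|\hat f-f_0\|_{P_X}^2\le\E\sum_i\ell(\hat g(X_i'))\le2\,\E\sum_i\hat g(X_i)^2+T,
\end{equation}
where
\[
T=\E\sup_{g\in\cG}\sum_i(a_i'-2a_i)=\E\sup_{g\in\cG}\sum_i\Big(\tfrac32(a_i'-a_i)-\tfrac12(a_i'+a_i)\Big).
\]
Let $s_1,\dots,s_n$ be independent uniform signs, independent of everything else. Exchanging $X_i$ and $X_i'$ whenever $s_i=-1$ preserves the joint law of the two designs. Therefore
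\[
T=\E\sup_{g\in\cG}\sum_i\Big(\tfrac12(3s_i-1)a_i'+\tfrac12(-3s_i-1)a_i\Big)\le\E\sup_{g\in\cG}\sum_i(3s_i-1)a_i .
\]
Put $b_i=\ell(q(g(X_i)))\in[0,1]$. By \eqref{eq:round} and $b_i^2\le b_i$,
\[
(3s_i-1)a_i\le3s_ib_i-b_i^2+\frac4n .
\]
Given the design, the vector $(b_i)_{i\le n}$ takes at most $e^H$ values by \eqref{eq:count}. Lemma \ref{lem:max} with $c=3$ yields $T\le\frac92H+4$. Inserting this and \eqref{eq:insample} in \eqref{eq:ghost}, we obtain
\[
n\,\E\|\hat f-f_0\|_{P_X}^2\le4n\|g_*\|_{P_X}^2+4n\tau+\tfrac{41}{2}H+28 .
\]
Since $V\log n\ge\log2$, we have $\frac{41}{2}H+28\le150\,V\log n$. Dividing by $n$ and taking the infimum over $g_*$ proves the proposition. \qed

\subsection{Proof of Proposition \ref{prop:Kway}}\label{app:Kway}

The parameter count and Proposition \ref{prop:oracle} apply as before, so only $\rho_n^2$ needs to be bounded. Put $\eta_l=\binom dlN_l^{-4\beta_l/l}$. If some $\eta_l$ exceeds one, the zero network suffices. Assume that all $\eta_l\le1$.

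Fix $\beta>0$ and $N\ge2$. We prove the following claim by induction on $l\le K$. Let $h_\alpha\in\cH_l^\beta(L)$ be finitely many functions, where $h_\alpha$ depends on $x_{J_\alpha}$, $|J_\alpha|=l$, and no set occurs more than $\mu$ times among the $J_\alpha$. Then there are networks $\psi_\alpha(x_{J_\alpha})$ of depth $O(1)$ and width $O(N\log N)$ such that
\begin{equation}\label{eq:induction}
\Big\|\sum_\alpha(h_\alpha-\psi_\alpha)\Big\|_2\le C'L\mu\sum_{i=1}^ld^{\,l-i/2}N^{-2\beta/i},
\end{equation}
where $C'$ and the implied constants depend only on $l$ and $\beta$.

For $l=0$ the functions are constants and are represented exactly. For $l\ge1$, take $\phi_\alpha$ from Lemma \ref{lem:single} and put $e_J=\sum_{\alpha:J_\alpha=J}(h_\alpha-\phi_\alpha)$. Lemma \ref{lem:anchor} gives an anchor $z$ with
\[
\Big\|\sum_J\Delta^z_Je_J\Big\|_2\le2^lA(l,\beta)L\mu\,d^{\,l/2}N^{-2\beta/l}.
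\]
Each $h_\alpha-\Delta^z_{J_\alpha}h_\alpha$ is a signed sum of sections $h_\alpha(x_I,z_{J_\alpha\setminus I})$, one for each $I\subsetneq J_\alpha$. For $m<l$, the signed sections with $|I|=m$ lie in $\cH^\beta_m(L)$, and each set $I$ occurs at most $\mu d^{\,l-m}$ times. Apply the induction hypothesis to each of these $l$ families. Let $\psi_\alpha$ be $\Delta^z_{J_\alpha}\phi_\alpha$ plus the networks obtained for the signed sections of $h_\alpha$. This is a sum of boundedly many networks of the required size, and the triangle inequality gives \eqref{eq:induction}.

Now apply the claim to the components of order $l$, with $\mu=1$, $\beta=\beta_l$ and $N=N_l$. The ratio of the $i$th term of the sum in \eqref{eq:induction} to the $l$th term is
\[
\big(d^{\,i}N_l^{-4\beta_l/l}\big)^{(l-i)/(2i)}.
\]
It is bounded, because $d^{\,i}\le d^{\,l}\le l^l\binom dl$ and $\eta_l\le1$. The $l$th term is at most $(l^l\eta_l)^{1/2}$. Summing over $l\le K$ and using the density bound gives $\rho_n^2\le C\sum_{l=1}^K\eta_l$. \qed

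\end{document}
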